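\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\bd}{\partial}
\newcommand{\h}{\mathbb{H}}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\title[Curvature bounds: short proofs and a counterexample]{Curvature bounds in hyperbolic 3-manifolds: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of Breslin, both at full strength. Every complete hyperbolic 3-manifold has a thick geodesic triangulation, and closed $\pi_1$-injective surfaces have representatives with universally bounded principal curvatures. We show that the same bound, which Breslin also states for strongly irreducible Heegaard surfaces, is false for them. In closed manifolds we replace it by a bound that is universal on the thick part.
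\end{abstract}

\maketitle

\section{Introduction}

A surface in a hyperbolic 3-manifold may bend because it is badly placed, or because its isotopy class leaves it no choice. For $\pi_1$-injective surfaces in closed manifolds, the work of Schoen--Yau \cite{SY}, Freedman--Hass--Scott \cite{FHS} and Schoen \cite{Sch} bounds the necessary bending by a universal constant. Breslin \cite[Theorem 1]{Bre} stated that one constant serves for all complete orientable hyperbolic 3-manifolds, and for strongly irreducible Heegaard surfaces as well.

We do not reprove that statement in full, because its Heegaard clause is false (Theorem \ref{thm3}). We prove the other clauses as stated, and a corrected Heegaard clause for closed manifolds.

\begin{thm}\label{thm1}
There is a constant $\omega$ with the following properties. Let $M$ be a complete orientable hyperbolic 3-manifold.
\begin{enumerate}
\item[(a)] Every closed orientable $\pi_1$-injective surface embedded (resp.\ immersed) in $M$ is isotopic (resp.\ homotopic) to one with principal curvatures in $[-\omega,\omega]$.
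\item[(b)] If $M$ is closed, every strongly irreducible Heegaard surface is isotopic to one whose principal curvatures at each point $x$ have absolute value at most $\omega/\min\{1,\inj(x)\}$.
\end{enumerate}
\end{thm}

Part (a) needs no triangulation, no normal surfaces and no thick-thin decomposition. We minimize area with a weight that grows exponentially with the distance from a base point. The weight keeps the minimizer out of the ends, and its logarithm has universally bounded derivatives, so Schoen's estimate remains universal. Least area surfaces in cusped manifolds are constructed in \cite{HW}, and conformal changes of metric are used to find minimal surfaces in infinite volume in \cite{CHLV}. Our task is easier, since our surface need not be minimal for the hyperbolic metric.

Part (b) follows Breslin's plan of making the surface almost normal in a thick triangulation. The next result contains \cite[Theorem 2]{Bre}, because $\rho$ is bounded above and below on the $\mu$-thick part.

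\begin{thm}\label{thm2}
There is a constant $\theta>0$ with the following property. Let $M$ be a complete hyperbolic 3-manifold and put $\rho(x)=\min\{1,\inj(x)\}/100$. Then $M$ has a geodesic triangulation in which all dihedral angles are at least $\theta$ and every edge at a vertex $p$ has length in $[\rho(p)/2,\,3\rho(p)]$.
\end{thm}

Like \cite{Bre,Bre2}, we perturb a net one point at a time and take its Delaunay triangulation, an idea from \cite{Edels}. Those papers analyze slivers and the regions that produce them. We only keep each new point away from the planes through earlier points, which is classical quantitative general position (compare \cite{Thu74,CMS}). Lackenby and Tsvietkova \cite{LT} adapted Breslin's argument to make $\theta$ independent of $\mu$. For fat triangulations of general manifolds see \cite{Sau}.

The injectivity radius cannot be removed from Theorem \ref{thm1}(b).

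\begin{thm}\label{thm3}
For every $\omega$ there is a closed orientable hyperbolic 3-manifold with a strongly irreducible Heegaard surface that is not isotopic to any surface with principal curvatures in $[-\omega,\omega]$.
\end{thm}

The step of \cite{Bre} that fails is the assertion that a Heegaard surface can be made almost normal without entering new tetrahedra, and hence without entering the thin part. The procedure of \cite{Rub,Sto} sweeps out the whole manifold.

Section 2 contains three lemmas, which are used only for Heegaard surfaces. Theorem \ref{thm2} is proved in Section 3, Theorem \ref{thm1} in Section 4, and Theorem \ref{thm3} in Section 5.

\section{Definitions and Lemmas}

Surfaces are connected. A surface is \textit{$\omega$-bounded} if its principal curvatures lie in $[-\omega,\omega]$. The function $\rho$ of Theorem \ref{thm2} is $\frac1{100}$-Lipschitz. Directions at nearby points are compared by parallel transport. The letters $c$ and $C$ denote positive constants, universal unless stated otherwise.\\

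\noindent\textbf{Definition.} A closed embedded surface in $M$ is \textit{$(L,\epsilon)$-Lipschitz} if each point $x$ of its preimage in $\h^3$ has a neighborhood in that preimage which is the graph of an $L$-Lipschitz function on a disk of radius $\epsilon\rho(x)$. Here we use the Klein model centered at $x$, suitably rotated. We call these graphs \textit{sheets}.

\begin{lemma}\label{smooth}
A smooth $(L,\epsilon)$-Lipschitz surface is isotopic to one whose principal curvatures are at most $C(L,\epsilon)/\rho$ in absolute value.
\end{lemma}

\begin{proof}
A partition of unity gives a smooth function $\tilde\rho$ with $\rho/2\le\tilde\rho\le2\rho$, $|\nabla\tilde\rho|\le C$ and $|\nabla^2\tilde\rho|\le C/\rho$. In the rest of the proof, constants depend on $L$ and $\epsilon$.

Near the center of a sheet $\sigma$, let $f$ be the signed distance to $\sigma$. It is $1$-Lipschitz and increases at rate at least $c$ in the vertical direction. Let $f_t(y)$ be the average of $f$ over the ball $B(y,t\tilde\rho(y))$ against a fixed smooth radial kernel, and let $f_0=f$. There is $t_0=t_0(L,\epsilon)>0$ such that, for $t\le t_0$, we have $|f_t-f|\le t\tilde\rho$ and the vertical derivative of $f_t$ is at least $c/2$. Differentiating the kernel gives $|\nabla^2f_{t_0}|\le C/\rho$. So $\sigma_t=\{f_t=0\}$ is a smoothly varying graph, and $\sigma_{t_0}$ satisfies the required bound.

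The definition of $\sigma_t$ depends neither on coordinates nor on the sign of $f$. Hence these graphs fit together, equivariantly under the deck group. If $\sigma$ and $\sigma'$ are disjoint nearby sheets, choose signs so that the positive side of $\sigma'$ lies in that of $\sigma$. Then $f>f'$, so $f_t>f'_t$, and $\sigma_t$ misses $\sigma'_t$. The deformation is therefore an isotopy.
\end{proof}

\begin{lemma}\label{parallel}
Given $\omega,\alpha>0$, there is $\delta>0$ such that the tangent planes of a properly embedded $\omega$-bounded surface in $\h^3$, at any two points within $\delta$ of each other, make an angle of at most $\alpha$.
\end{lemma}

\begin{proof}
Near each point the surface contains a graph over a disk of definite radius in the tangent plane, with bounded second derivatives. If the angle exceeded $\alpha$ and $\delta$ were small enough, the two graphs would cross.
\end{proof}

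Let $U$ be an embedded round tube about a closed geodesic in an orientable hyperbolic 3-manifold. The rotations about and translations along the core form a torus $T$ of isometries of $U$. The closest point argument in the next proof is used for cusps in \cite[Section 2]{CoG}.

\begin{lemma}\label{tube}
Given $\omega$ and a small $\alpha>0$, there is $\delta>0$ such that the following holds. Suppose that $U$ has radius at least $1$ and that $\bd U$ has intrinsic diameter at most $\delta$. Let $F$ be a closed embedded $\omega$-bounded surface of genus at least $2$ which meets $U$ but is not contained in it. Then there is a continuous $T$-invariant unit vector field $\xi$ on $U$ within angle $\alpha$ of the normal line of $F$ at every point of $F\cap U$. If $F\cap U$ is co-oriented by $\xi$, its boundary represents a nonzero multiple of the meridian in $H_1(\bd U)$.
\end{lemma}

\begin{proof}
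Each element of $T$ lifts to an isometry of $\h^3$ that moves every point of the lifted tube by at most $\delta$. Its derivative is then within $O(\delta)$ of parallel transport. By Lemma \ref{parallel}, any two $T$-translates of normal lines of $F$ at nearby points are nearly parallel. Applying this to rotations, we see that within some distance $r_1(\omega)$ of the core, the normal lines of $F$ are close to the direction of the core.

Suppose that $F$ misses the core, and let $x\in F$ be a closest point to it. The normal at $x$ is radial, so $x$ is at distance at least $r_1$ from the core. Near $x$, a lift of $F$ is therefore the graph of a radial function $h$ over a disk in the universal cover of the torus $Tx$. The radius of this disk is independent of $\delta$, and $h$ has a minimum at its center $0$.

The lattice of $Tx$ is generated by vectors $\lambda$ of length at most $2\delta$. For each of them, $h(z+\lambda)-h(z)$ is nonnegative at $z=0$ and nonpositive at $z=-\lambda$, so it vanishes somewhere. Since $F$ is embedded, it vanishes identically. The graph thus closes up to a torus, contrary to the hypothesis on $F$.

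So $F$ meets the core, and hence every $T$-orbit in $U$. Along one radial segment choose a continuous unit field which starts tangent to the core and stays close to the translated normal lines. Extend it by $T$ to obtain $\xi$. With this co-orientation, all intersections of $F$ with the core have the same sign. This proves the last assertion.
\end{proof}

\section{Thick geodesic triangulations}

\textit{Proof of Theorem \ref{thm2}.} Choose a set $\{x_1,x_2,\dots\}\subset M$ which is maximal subject to $d(x_i,x_j)\ge\min\{\rho_i,\rho_j\}$ for $i\ne j$, where $\rho_i=\rho(x_i)$. We will pick points $p_i\in B(x_i,\rho_i/10)$ in order.

However we pick them, $d(p_i,p_j)\ge\rho(p_i)/2$ for $i\neq j$, and every $y\in M$ is within $1.2\rho(y)$ of some $p_i$. The ball $B_i=B(x_i,10\rho_i)$ is embedded, and $\rho$ differs from $\rho_i$ by at most ten percent on it. By comparing volumes, $B_i$ contains at most a universal number $N$ of the points $p_j$.

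Suppose $p_1,\dots,p_{i-1}$ have been picked. For each set of at most three of them in $B_i$, choose a plane containing that set. The $\eta\rho_i$-neighborhoods of these planes cover a fraction at most $CN^3\eta$ of the volume of $B(x_i,\rho_i/10)$. Fix a universal $\eta>0$ making this fraction less than $1/2$. Pick $p_i$ outside these neighborhoods, and off every sphere through four non-coplanar earlier points of $B_i$.

Lift the points to $\h^3$, and call a sphere \textit{empty} if it encloses no lifted point. The convex hulls of the lifted points on empty spheres form the Delaunay tessellation, which is locally finite and invariant under the deck group (see \cite{DeB}). An empty sphere with center $y$ has radius at most $1.2\rho(y)$. So the points on it are within $3\rho$ of each other, and each lies in the ball $B_i$ of every other. By construction no four of them are coplanar, and there cannot be five. The cells are therefore tetrahedra, and they descend to a triangulation of $M$ with the stated edge lengths.

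List the vertices of a tetrahedron in the order they were picked. Each is at distance at least $c\eta\rho$ from the point, line or plane spanned by its predecessors. Computing in the Klein model centered at a vertex, we find that the volume is at least $c\eta^3\rho^3$. If $\beta$ is a dihedral angle, the tetrahedron lies in a wedge of angle $\beta$ in a ball of radius $3\rho$, so its volume is at most $C\beta\rho^3$. Hence $\beta$ has a universal lower bound. \hfill$\Box$\\

In Klein coordinates scaled by $1/\rho$, these tetrahedra lie in a fixed compact set of nondegenerate Euclidean tetrahedra. In particular, those in the $\mu$-thick part are $L(\mu)$-bilipschitz to the standard one.

\section{Obtaining principal curvature bounds}

We use three classical results.\\

\noindent\textbf{Theorem A} (\cite{SY}, \cite[Sections 1, 5, 7]{FHS}, \cite[Corollary 5.5]{Wal}). Let $\Omega$ be a compact orientable irreducible Riemannian 3-manifold whose boundary is empty or strictly convex. A $\pi_1$-injective map of a closed orientable surface $S$ of positive genus into $\Omega$ is homotopic to a least area immersion. If the map is an embedding, then either this immersion is an embedding whose image is isotopic to $S$, or it double covers an embedded one-sided surface and $S$ is isotopic to the boundary of a tubular neighborhood of that surface.\\

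\noindent\textbf{Theorem B} (\cite{Sch}). Let $x$ be a point of an immersed two-sided stable minimal surface which has no boundary in the ambient ball $B(x,s)$. The principal curvatures at $x$ are bounded in terms of $s$ and of bounds on that ball for the ambient curvature tensor and its first derivative.\\

\noindent\textbf{Theorem C} (\cite{Rub,Sto}). In a closed orientable irreducible triangulated 3-manifold, a strongly irreducible Heegaard surface is isotopic to an \textit{almost normal} surface. Such a surface consists of normal triangles and quadrilaterals and one exceptional piece, which is an octagon or two normal disks joined by an unknotted tube.\\

\textit{Proof of Theorem \ref{thm1}(a).} Call the surface $S$. If $S$ is a sphere, replace it by a round sphere of fixed radius in the thick part, which is nonempty by the Margulis lemma. This is possible because $M$ is irreducible and aspherical. Assume from now on that $S$ has positive genus.

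Let $g$ be the hyperbolic metric, fix $o\in M$, and put $r(x)=d(o,x)$. Average the lift of $5r$ over unit balls in $\h^3$ against a fixed smooth radial kernel. This gives a function $u$ on $M$ with $|u-5r|\le5$ whose first three derivatives are universally bounded. Let $\mathcal A$ be the area of $S$ in the metric $g'=e^{2u}g$.

Let $N(x)$ be the number of deck transformations that move a given lift of $x$ by at most $1$. Each of them moves a nearest lift of $o$ by at most $2r(x)+1$. Packing balls about the lifts of $o$ gives
\[
N(x)\le Ke^{4r(x)},
\]
where $K$ depends on $M$ and $o$. The deck group is torsion-free, so by taking powers we see that every essential loop at $x$ has $g$-length at least $1/N(x)$.

For large $R$, take a compact connected submanifold $\Omega$ containing $S$ and $B(o,R+3)$ in its interior, such that $M\setminus\Omega$ has no bounded component. Then $\Omega$ is irreducible. Increase $u$ in a thin collar of $\bd\Omega$, so steeply that $\bd\Omega$ becomes strictly convex for $g'$. Theorem A gives a least area surface $F$, of $g'$-area at most $\mathcal A$.

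Let $x\in F$ satisfy $r(x)\le R+1$. On the unit ball about a lift of $x$, the metric $e^{2(u-u(x))}g$ has universally bounded geometry. The lift of $F$ is minimal for this metric, and it is stable because two-sided stability passes to covers. So Theorem B bounds its principal curvatures at $x$. Returning to $g$ changes them by at most $|\nabla u|$. Thus $F$ is $\omega_0$-bounded for $g$ on $B(o,R+1)$, with $\omega_0$ universal.

It remains to show that $F\subset B(o,R)$ when $R$ is large. Otherwise one of two cases occurs.

Suppose first that $F$ has a point $x$ with $r(x)=R$. By the curvature bound, the lift of $F$ contains an embedded disk about the lift of $x$, of radius less than $1/2$ and $g$-area at least $c$. This disk projects at most $N(x)$-to-one to $F$. Hence $\mathcal A\ge ce^{10R}/N(x)\ge ce^{6R}/K$.

Suppose instead that $r>R$ on all of $F$. An essential loop on $F$ is essential in $M$. Basing it at its closest point to $o$ shows that its $g'$-length is at least $e^{R-5}/K$. A closed surface of positive genus has area at least half the square of its systole \cite{Heb}. Hence $\mathcal A\ge ce^{2R}/K^2$.

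Both cases are impossible for large $R$, so $F$ is $\omega_0$-bounded everywhere. In the one-sided case of Theorem A, the boundary of a thin enough tubular neighborhood is $(\omega_0+1)$-bounded. \hfill$\Box$\\

\textit{Proof of Theorem \ref{thm1}(b).} Make the surface $S$ almost normal in the triangulation of Theorem \ref{thm2}. We will position it to be $(L,\epsilon)$-Lipschitz, with $L$ and $\epsilon$ universal.

Apart from parallel copies of normal disks, there are finitely many possibilities for $S$ in the exceptional tetrahedron. For each, fix a smooth model in the standard simplex that meets the faces transversely in straight arcs. Transfer the appropriate model affinely, using Klein coordinates. Insert the parallel copies $C^1$-close to the model disks, again with straight boundary arcs. This places the points of $S$ on six edges. On every other edge, put the points of $S$ in the middle third.

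In each remaining tetrahedron, replace each normal disk by the frontier of the convex hull of its corners and the vertices on one side of it. Use the side with one vertex for a triangle, and the same side for all the quadrilaterals. These disks are disjoint and match along faces. Each consists of one or two flat triangles, whose planes separate the vertices just as the disk does.

All corners stay a definite fraction of an edge away from the vertices. So, after scaling by $1/\rho$, the pieces come from a fixed compact family and are uniformly transverse to the edges and faces they meet. Near an edge, a sheet of $S$ is therefore a Lipschitz graph in the direction of that edge. Near a face, it is a Lipschitz graph in a direction in that face transverse to its normal arc. Away from the faces, it lies in a single piece. By compactness the constants are universal. Round the corners on a very small scale and apply Lemma \ref{smooth}. \hfill$\Box$

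\section{Heegaard surfaces with no universal bound}

Let $X$ be the exterior of the two-bridge link $6^2_2$, which is the closure of the braid $\sigma_1\sigma_2^{-1}$ together with its axis. Let $T_1,T_2$ be its boundary tori. We use the following facts.
\begin{enumerate}
\item $X$ is hyperbolic. The class in $H^1(X)$ with values $a,b$ on the two meridians is fibered when $|a|<b$. Its values on the meridian and longitude are $(a,3b)$ on $T_1$ and $(b,3a)$ on $T_2$ \cite[Section 3]{Hir}.
\item Every closed incompressible surface in $X$ is a boundary-parallel torus, as in any two-bridge link exterior \cite{GL,HT,FH}.
\item $X$ has finitely many Heegaard surfaces of each genus, up to isotopy \cite[Theorem 1.1]{Lac}.
\end{enumerate}

Take $b_k=2^k$ and $a_k$ prime to $6$, with $0<a_k<b_k$ and $a_k/b_k$ converging to an irrational number. The corresponding fiber has a single boundary curve on $T_1$. Let $s_k$ and $t_k$ be its slopes on $T_1$ and $T_2$. The $t_k$ are distinct, and both sequences converge to irrational directions.

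Choose a slope $m_{k,0}$ meeting $s_k$ once, and put $m_{k,n}=m_{k,0}+ns_k$. Let $M_{k,n}$ be the filling of $X$ along $m_{k,n}$ and $t_k$. It is an open book whose page $P_k$ is the fiber capped off along $T_2$. Two pages form a Heegaard surface $S_{k,n}$, whose genus $g_k\ge2$ does not depend on $n$.\\

\noindent\textbf{Definition.} For a Heegaard surface $S$ that compresses on both sides, $\iota(S)$ is the least number of points in which compressing disks on opposite sides meet. Thus $S$ is strongly irreducible exactly when $\iota(S)>0$.\\

Twisting to obtain strong irreducibility is an idea of Casson and Gordon; see the appendix of \cite{MoS}.

\begin{lemma}\label{twist}
For fixed $k$, $\iota(S_{k,n})\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Both handlebodies are $P_k\times I$. The pages are incompressible in them, so the binding $\gamma$ meets every compressing disk. When a curve meets every compressing disk of a handlebody, the disk boundaries project to a bounded set in the curve complex of the annulus about that curve \cite[Section 10]{MS}. Increasing $n$ by one changes the gluing by a Dehn twist about $\gamma$. So disks on opposite sides have annular distance at least $n-C(k)$. Annular distance exceeds intersection number by at most one.
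\end{proof}

\textit{Proof of Theorem \ref{thm3}.} Suppose that some $\omega$ bounds a representative of every strongly irreducible Heegaard surface. Take $\alpha$ very small and $\delta$ as in Lemma \ref{tube}. Regard $X$ as a compact core of its cusped metric, with horospherical boundary tori of diameter less than $\delta/2$.

We consider only large $k$, and $n$ large depending on $k$. By Thurston's Dehn filling theorem \cite{Thu}, $M_{k,n}$ is then hyperbolic. It is the union of $X$ and two tubes $U_1,U_2$ as in Lemma \ref{tube}, and its metric on $X$ is as $C^2$-close to the cusped metric as we wish. By Lemma \ref{twist}, $S_{k,n}$ is strongly irreducible, so it is isotopic to an $\omega$-bounded surface $\Sigma_{k,n}$.

The first claim adapts Hatcher's argument on boundary slopes \cite{Hat}.

\begin{claim}\label{c1}
For each large $k$, all but finitely many $\Sigma_{k,n}$ lie in $X$.
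\end{claim}

\begin{proof}
Partition the compact space of tangent 2-planes of $X$ into finitely many very small sets. The \textit{type} of a surface is the collection of those sets that contain one of its tangent planes. There are finitely many types.

Let $\Sigma,\Sigma'$ be two of our surfaces of the same type. By Lemma \ref{parallel}, they meet in $X$ only at small angles. Perturb them and $\bd X$ into general position. Orient the curves of $\Sigma\cap\Sigma'\cap X$ by $\nu\times\nu'$, where $\nu,\nu'$ are nearly equal unit normals. Reversing both normals does not change this product, so the orientation is well defined. The signed count of the endpoints of these curves is therefore zero.

Let $c_i\in H_1(T_i)$ be the class given by Lemma \ref{tube} if $\Sigma$ meets $U_i$, and zero otherwise. Define $c_i'$ likewise. Along the tiny torus $T_i$, the invariant fields $\xi$ and $\xi'$ are nearly constant. So if the surfaces meet on $T_i$, these fields are either nearly equal everywhere on $T_i$ or nearly opposite everywhere. The endpoints on $T_i$ thus contribute $\pm c_i\cdot c_i'$, and
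\[
|c_1\cdot c_1'|=|c_2\cdot c_2'|.
\]

If the two surfaces have the same $k$ and different $n$, the right side vanishes, while $m_{k,n}\cdot m_{k,n'}\ne0$. So one of them misses $U_1$. Hence, for each $k$, all but finitely many $\Sigma_{k,n}$ miss $U_1$.

If both surfaces miss $U_1$ and they have different $k$, the left side vanishes, while $t_k\cdot t_{k'}\ne0$. So one of them misses $U_2$. Hence only finitely many $k$ have a surface that misses $U_1$ and meets $U_2$.
\end{proof}

By (3), there is a bound $I(g)$ for $\iota$ on the genus $g$ Heegaard surfaces of $X$ that compress on both sides. For each large $k$, choose $n$ so large that $\Sigma_k=\Sigma_{k,n}$ lies in $X$ and
\begin{equation}\tag{$*$}
\iota(S_{k,n})>I(g_k).
\end{equation}
We may also arrange that the slopes $m_k=m_{k,n}$ converge to the same irrational direction as the $s_k$.

\begin{claim}\label{c2}
For infinitely many $k$, $\Sigma_k$ compresses in $X$ on both sides.
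\end{claim}

\begin{proof}
We first put the surfaces on one branched surface (compare \cite[Section 3]{CoG} and \cite{LT}). Add a collar to $X$, and pass to a subsequence whose sets of tangent planes converge in the Hausdorff topology. By Lemma \ref{parallel}, the limit is a continuous plane field on a closed set. Thurston's jiggling lemma \cite[Section 5]{Thu74} provides arbitrarily fine triangulations of $X$ whose edges near that set make a definite angle with the planes. Fix one whose tetrahedra are so small that the sheets of $\Sigma_k$ are nearly flat on them. Then $\Sigma_k$ is normal for large $k$.

After passing to a further subsequence, one branched surface fully carries all the $\Sigma_k$ \cite{FO}. So $X$ cut along $\Sigma_k$ consists of a fixed manifold $G\supset\bd X$ and an $I$-bundle, attached along fixed annuli in $\bd G$.

Suppose that $\Sigma_k$ is incompressible in one of its sides $Y\subset X$. Filling $Y$ gives a handlebody, so $Y$ contains $T_1$ or $T_2$. Also $Y$ is irreducible, since $\Sigma_k$ lies in no ball. Let $Z$ be the double of $Y$ along $\Sigma_k$. It is irreducible with incompressible boundary, and filling it along the copies of $m_k$ and $t_k$ gives $\#^{g_k}(S^1\times S^2)$. We show that this is impossible for large $k$.

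Consider each component of the base of the $I$-bundle in $Y$ whose Euler characteristic, after capping off its boundary, is at most $-2$. Split it along one curve into an orientable genus one piece containing its whole boundary and a piece $Q$ with $\chi(Q)<0$. Remove the $I$-bundles over the pieces $Q$ from $Y$, and let $Z_0\subset Z$ be the double of what remains. Since $G$ is fixed and the remaining bases have bounded topology, $Z_0$ belongs to a finite list independent of $k$. This list includes the markings of the copies of $T_1$ and $T_2$.

Each boundary curve of an annulus along which we cut has a subsurface of $\Sigma_k$ of positive genus on either side. So these annuli are incompressible and not boundary-parallel, and they double to incompressible tori in $Z$. Hence $Z_0$ is irreducible with incompressible boundary, and $Z$ is obtained from it by attaching circle bundles over the surfaces $Q$. Moreover $Z_0\ne T^2\times I$, because it either has at least three boundary tori or contains the incompressible surface $\Sigma_k$.

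Decompose each possible $Z_0$ along its characteristic tori into hyperbolic and Seifert pieces. The slopes $m_k$ and $t_k$ converge to irrational directions, so their intersection numbers with any fixed slope tend to infinity. For large $k$, therefore, each hyperbolic piece remains hyperbolic after filling \cite{Thu}, and each Seifert piece gains an exceptional fiber for every filled torus. Each piece thus remains irreducible with incompressible boundary, unless it becomes a closed Seifert manifold. So the filling of $Z$ is irreducible or Seifert fibered. But $\#^{g_k}(S^1\times S^2)$ is neither, since $g_k\ge2$.
\end{proof}

Take $k$ as in Claim \ref{c2}. Let $W\subset X$ be the union of maximal compression bodies on the two sides of $\Sigma_k$, with boundary spheres capped by balls. Then $\Sigma_k$ is a strongly irreducible Heegaard surface of $W$, so $\bd W$ is incompressible in $W$ \cite{CG}. By maximality it is also incompressible outside $W$. By (2), it consists of boundary-parallel tori.

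The surface $\Sigma_k$ carries the nonabelian group $\pi_1(M_{k,n})$, so $W$ does not lie in a collar of $\bd X$. Hence $W$ is $X$ with a collar removed, and $\Sigma_k$ is a Heegaard surface of $X$. It therefore has compressing disks on opposite sides meeting in at most $I(g_k)$ points. These are also compressing disks in $M_{k,n}$, contradicting $(*)$. \hfill$\Box$

\end{document}
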